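\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PSH}{{\rm PSH}}
\newcommand{\capa}{{\rm Cap}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Monge-Amp\`ere equations on Guan-Li manifolds]{Degenerate complex Monge-Amp\`ere equations on Guan-Li manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a semipositive and big form on a compact complex manifold carrying a Guan-Li metric. We give short proofs of Salouf's theorems on the full mass class of $\theta$: convergence in capacity, solvability of Monge-Amp\`ere equations for all non-pluripolar measures, and the domination principle. One estimate for the envelope of a bounded function gives the convergence and domination statements. Solutions are then obtained from Brouwer's fixed point theorem and a single passage to the limit, without decomposing or regularizing the measure.
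\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, Yau \cite{Yau78} solved the complex Monge-Amp\`ere equation for smooth volume forms. Building on work of Bedford-Taylor \cite{BT82,BT87} and Cegrell \cite{Ceg98}, Guedj and Zeriahi \cite{GZ07} solved it for every measure of the right mass that vanishes on pluripolar sets. Their solutions may be unbounded, and belong to the full mass class.

For hermitian metrics the smooth theory is due to Cherrier \cite{Cher87}, Guan-Li \cite{GL10} and Tosatti-Weinkove \cite{TW10}, and bounded solutions are studied in \cite{DK12,KN22,GL23}, among other works. Salouf \cite{Sal24} treated unbounded solutions on a compact complex manifold $X$ of dimension $n$ with a hermitian metric $\omega$ such that
\[
dd^c\omega=0 \quad\text{and}\quad d\omega\wedge d^c\omega=0 .
\]
This is the Guan-Li condition. As in \cite[Section 2]{Sal24}, we fix a smooth semipositive and big $(1,1)$-form $\theta$, which need not be closed. We write $\theta_u^n=(\theta+dd^cu)^n$ for the non-pluripolar Monge-Amp\`ere measure and $\E(X,\theta)$ for the full mass class. A \emph{non-pluripolar measure} is a finite positive Borel measure that vanishes on pluripolar sets.

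The purpose of this note is to give short proofs of the three main theorems of \cite{Sal24}. The first concerns convergence.

\begin{theorem}\label{main:cv}
Let $u_j\in\E(X,\theta)$ converge in $L^1(X)$ to $u\in\PSH(X,\theta)$.
\begin{enumerate}
\item If there is a non-pluripolar measure $\mu$ with $\theta_{u_j}^n\le\mu$ for all $j$, then $u\in\E(X,\theta)$ and $u_j\to u$ in capacity.
\item If $u\in\E(X,\theta)$ and $u_j\to u$ in capacity, then $\theta_{u_j}^n\to\theta_u^n$ weakly.
\end{enumerate}
\end{theorem}

In the K\"ahler case, (1) is due to Do-Vu \cite{DV22} and (2) to Xing \cite{Xin09}. The proof of (1) in \cite{Sal24} extracts a subsequence, forms the rooftop envelopes $P_\theta(\min(u_j,\dots,u_k))$, shows that they do not collapse, and lets $k$ and then $j$ tend to infinity. It needs both (2) and the domination principle. The generalizations by Alehyane-Lu-Salouf \cite{ALS25} and Li \cite{Li26} also rely on these envelopes.

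We use instead one estimate, Lemma \ref{lem:key}. If $\theta_u^n$ gives little mass to the set where $u$ lies below a barrier, then $u$ lies above the barrier up to an error $\e\chi$, with $\chi$ in a fixed compact family. The envelope in its proof is a truncation of the one used in \cite[Lemma 4.3]{DDL21}, \cite{LN22}, \cite[Proposition 2.8]{GL22} and \cite{Sal24}.

The second theorem solves the equation.

\begin{theorem}\label{main:sol}
Let $\mu\neq0$ be a non-pluripolar measure.
\begin{enumerate}
\item There is exactly one constant $c>0$ for which $\theta_u^n=c\mu$ has a solution $u\in\E(X,\theta)$.
\item For each $\lambda>0$, the equation $\theta_u^n=e^{\lambda u}\mu$ has exactly one solution $u\in\E(X,\theta)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Sal24} applies Cegrell's decomposition theorem \cite{Ceg04} to $\mu$, starts from the bounded solutions of \cite{GL23}, and uses an estimate from \cite{KN22}. It then takes three successive limits, to remove a regularization, to remove a truncation, and to reach $\lambda=0$. The papers \cite{ALS25,Li26} likewise approximate $\mu$ by better measures. They cover weaker hypotheses on $X$ and prescribed singularities, which we do not consider.

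Our proof leaves $\mu$ as it is and treats all $\lambda\ge0$ together. In our proof of Theorem \ref{main:cv}(1), the inequality $\theta_{u_j}^n\le\mu$ is needed only on the sets $\{u_j<h\}$ with $h$ Lipschitz. Once the Lipschitz constant of $h$ is bounded, Brouwer's theorem produces a bounded potential satisfying such inequalities (Proposition \ref{prop:fixed}). It remains to let the bound go to infinity. The fixed point argument is the classical one for variational inequalities \cite{HS66,Bro68}. We apply it to the map $f\mapsto\theta_{P_\theta(f)}^n$, which for closed $\theta$ is the derivative of the functional used in the variational method \cite{BBGZ13}. We have not found this construction of solutions in the literature.

Uniqueness comes from the third theorem, the domination principle.

\begin{theorem}\label{main:dom}
Let $u,v\in\E(X,\theta)$ and $0\le c<1$. If $\theta_u^n\le c\,\theta_v^n$ on $\{u<v\}$, then $u\ge v$ on $X$.
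\end{theorem}

Theorems \ref{main:cv}(1) and \ref{main:dom} both follow from a domination principle with an error term, Theorem \ref{thm:stab}. On K\"ahler manifolds a quantitative statement of this kind is \cite[Theorem 3.9]{DV22}; see also \cite[Proposition 1.1]{Li26}.

No result of \cite{Sal24,ALS25,Li26} is used below. Besides Brouwer's theorem and basic pluripotential theory, we quote only the theorem of Guedj-Lu on envelopes of bounded functions (Theorem \ref{thm:env}), on which the earlier proofs also rest. Its proof in \cite{GL22} uses smooth solutions of an auxiliary equation, so the classical a priori estimates enter at that point, and only there.

Section \ref{sec:np} contains the envelope estimate and the proof of Theorem \ref{main:dom}. Theorem \ref{main:cv} is proved in Section \ref{sec:cv}, and Theorem \ref{main:sol} in Section \ref{sec:sol}.

\section{Non-pluripolar measures and envelopes}\label{sec:np}

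\subsection{Definitions and standard facts}
The manifold $X$ is connected, and $d$ also denotes the distance defined by $\omega$. We rescale $\omega$ so that $0\le\theta\le\omega$. That $\theta$ is \emph{big} means that there are a multiple $\beta=a\omega$, $a>0$, and a quasi-psh function $\psi\le0$ with analytic singularities, smooth away from its poles, such that
\[
\theta+dd^c\psi\ge\beta .
\]
In particular $\theta>0$ at a maximum point of $\psi$, so $\int_X\theta^n>0$. We put $V=\int_X\omega^n$ and $m=\int_X\beta^n$, and write $\|\cdot\|_1$ for the norm of $L^1(X,\omega^n)$.

Let $\alpha$ be a smooth semipositive $(1,1)$-form and $u\in\PSH(X,\alpha)$. Set $u^t=\max(u,-t)$. The non-pluripolar measure $\alpha_u^n=(\alpha+dd^cu)^n$ is the increasing limit of the Bedford-Taylor measures $\one_{\{u>-t\}}(\alpha+dd^cu^t)^n$ as $t\to+\infty$. The full mass class of \cite{Sal24} is
\[
\E(X,\theta)=\Big\{u\in\PSH(X,\theta):\ \lim_{t\to+\infty}\theta_{u^t}^n(\{u\le-t\})=0\Big\}.
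\]
It contains the bounded $\theta$-psh functions and is stable under adding constants.

The Guan-Li condition gives $dd^c\omega^k=0$ for all $k$. By Stokes' theorem,
\begin{equation}\label{eq:mass}
\int_X\omega_\varphi^n=V\quad\text{and}\quad\int_X\beta_w^n=m
\end{equation}
for bounded $\varphi\in\PSH(X,\omega)$ and bounded $w\in\PSH(X,\beta)$.

Monge-Amp\`ere measures are local in the plurifine topology \cite{BT87}. This lets us truncate the potentials in each of the following three inequalities:
\begin{align}
(\alpha+\alpha'+dd^c(u+u'))^n&\ge(\alpha+dd^cu)^n+(\alpha'+dd^cu')^n, \label{eq:sum}\\
\theta_{\psi+w}^n&\ge\beta_w^n, \label{eq:big}\\
\one_{\{u=v\}}\theta_u^n&\le\one_{\{u=v\}}\theta_v^n\quad\text{if }u\le v. \label{eq:contact}
\end{align}
In \eqref{eq:sum}, $\alpha,\alpha'\ge0$, $u$ is $\alpha$-psh and $u'$ is $\alpha'$-psh; one expands the product. In \eqref{eq:big}, $w$ is bounded and $\beta$-psh; one expands away from the poles of $\psi$. In \eqref{eq:contact}, $u$ and $v$ are $\theta$-psh; the bounded case is \cite[Lemma 1.2]{GL22}. By \eqref{eq:sum} we have $\theta_u^n\le\omega_u^n$, and by \eqref{eq:mass} both measures have mass at most $V$.

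For a Borel set $E$ and $t\ge1$, let
\[
\capa_t(E)=\sup\big\{\omega_\varphi^n(E):\ \varphi\in\PSH(X,\omega),\ -t\le\varphi\le0\big\}.
\]
The usual capacity is $\capa=\capa_1$, and $\capa_t\le t^n\capa$ by \eqref{eq:sum}. We say that $u_j\to u$ in capacity if $\capa(\{|u_j-u|>\delta\})\to0$ for every $\delta>0$.

We use the following classical facts; see \cite{BT82,DK12,GZ17}.
\begin{enumerate}
\item[(F1)] The set $\{w\in\PSH(X,\alpha):\sup_Xw=0\}$ is compact in $L^1(X)$. Quasi-psh functions are quasi-continuous, and an inequality between two of them that holds almost everywhere holds everywhere.
\item[(F2)] If $u_j\to u$ in $L^1(X)$, all functions being $\theta$-psh, then the $u_j$ are uniformly bounded above, and $\limsup_j u_j\le u$ with equality outside a pluripolar set. Moreover $\capa(\{u_j>u+\delta\})\to0$ for every $\delta>0$, by Hartogs' lemma and quasi-continuity.
\item[(F3)] If uniformly bounded $\theta$-psh functions $u_j$ converge in capacity to a $\theta$-psh function $u$, then $\theta_{u_j}^n\to\theta_u^n$ weakly.
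\end{enumerate}

\begin{remark}
The introduction of \cite{Sal24} speaks of forms with $\int_X\theta^n>0$, but its standing hypothesis is bigness, and this cannot be dropped. On $\mathbb P^1\times\mathbb P^1$, take $\theta\ge0$ of positive volume that vanishes on $U\times\mathbb P^1$, where $U$ is a disc. There every $\theta$-psh function $u$ is constant along the second factor, so $\theta_u^2=0$ on $U\times\mathbb P^1$. Theorem \ref{main:sol} then fails for $\mu=\omega^2$.
\end{remark}

\subsection{An estimate for envelopes}
For a bounded function $h$, let $P_\alpha(h)$ be the upper semicontinuous regularization of the supremum of all $\alpha$-psh functions that are $\le h$ outside a pluripolar set.

\begin{theorem}[{\cite[Theorem 2.3]{GL22}}]\label{thm:env}
Let $\alpha\ge0$ with $\int_X\alpha^n>0$, and let $h$ be bounded and quasi-continuous. Then $P_\alpha(h)$ is a bounded $\alpha$-psh function, $P_\alpha(h)\le h$ outside a pluripolar set, and $\alpha_{P_\alpha(h)}^n$ is carried by $\{P_\alpha(h)=h\}$.
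\end{theorem}

By (F1), the following subset of $\PSH(X,\theta)$ is compact in $L^1(X)$:
\[
\K=\{\psi+w:\ w\in\PSH(X,\beta),\ \textstyle\sup_Xw=0\}.
\]

\begin{lemma}\label{lem:key}
Let $u\in\E(X,\theta)$, $v\in\PSH(X,\theta)$ and $0<\e<1$. Suppose that
\[
\theta_u^n\le(1-\e)^n\theta_v^n+\sigma\quad\text{on }\{u<(1-\e)v\},
\]
where $\sigma$ is a positive measure with $\sigma(X)<m\e^n$. Then $u\ge(1-\e)v+\e\chi$ for some $\chi\in\K$.
\end{lemma}

\begin{proof}
For $t>0$, set
\[
h_t=\min\Big(0,\ \frac{u^t-(1-\e)v}{\e}-\psi\Big),\qquad w_t=P_\beta(h_t),\qquad \varphi_t=(1-\e)v+\e(\psi+w_t).
\]
The function $h_t$ is bounded and quasi-continuous, so Theorem \ref{thm:env} applies. Thus $w_t\le0$, the function $\varphi_t$ is $\theta$-psh, and $\varphi_t\le u^t$.

Suppose that $\sup_Xw_t<0$. On the set $D=\{w_t=h_t\}$ we then have $h_t<0$, and therefore $u\le u^t=\varphi_t<(1-\e)v$. By \eqref{eq:sum}, \eqref{eq:big}, \eqref{eq:contact} and locality, the following inequalities hold on $D$:
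\[
(1-\e)^n\theta_v^n+\e^n\beta_{w_t}^n\le\theta_{\varphi_t}^n\le\theta_{u^t}^n\le\theta_u^n+\one_{\{u\le-t\}}\theta_{u^t}^n .
\]
The measure $\beta_{w_t}^n$ has mass $m$ and is carried by $D$. Integrating over $D$ and using the hypothesis, we get
\[
m\e^n\le\sigma(X)+\theta_{u^t}^n(\{u\le-t\}).
\]
This is false for large $t$, because $u\in\E(X,\theta)$.

Hence $\sup_Xw_t=0$ for all large $t$. By (F1), the $w_t$ decrease to a $\beta$-psh function $w$ with $\sup_Xw=0$. Letting $t\to+\infty$ in $\varphi_t\le u^t$ gives the result with $\chi=\psi+w$.
\end{proof}

Taking $v$ constant, we obtain for $u\in\E(X,\theta)$ and $0<\e<1$:
\begin{equation}\label{eq:const}
\theta_u^n(\{u<-t\})<m\e^n\quad\Longrightarrow\quad u\ge\e\chi-t\ \text{ for some }\chi\in\K .
\end{equation}

\subsection{The full mass class}
The next lemma is a form of the usual bound for the capacity of sublevel sets.

\begin{lemma}\label{lem:cap}
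If $\chi\in\PSH(X,\omega)$, $0<\e\le1$ and $t\ge1$, then
\[
\capa_t(\{\e\chi<-2t\})\le\e\,(nV+\|\chi\|_1).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be $\omega$-psh with $-t\le\varphi\le0$. The bounded $\omega$-psh function $\max(\varphi,\e\chi+t)$ equals $\varphi$ on $\{\e\chi<-2t\}$, and equals $\e\chi+t$ on $\{\e\chi>-t\}$. Since $\omega_{\e\chi}^n\ge(1-\e)^n\omega^n$, locality and \eqref{eq:mass} give
\[
\omega_\varphi^n(\{\e\chi<-2t\})\le V-(1-\e)^n\int_{\{\e\chi>-t\}}\omega^n\le n\e V+\int_{\{\e\chi\le-t\}}\omega^n .
\]
The last integral is at most $\e\|\chi\|_1$.
\end{proof}

The equivalence of (i) and (ii) below is part of \cite[Proposition 2.5]{Sal24}.

\begin{prop}\label{prop:E}
For $u\in\PSH(X,\theta)$ with $u\le0$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u\in\E(X,\theta)$;
\item[(ii)] for every $\e\in(0,1)$ there is $\chi\in\PSH(X,\theta)$ with $\e\chi\le u$;
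\item[(iii)] $\capa_t(\{u\le1-t\})\to0$ as $t\to+\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\theta_u^n(\{u<-t\})\to0$, (i) implies (ii) by \eqref{eq:const}. Assume (ii), and take $\e<1/3$. For $t>3$ we have $\{u\le1-t\}\subset\{3\e\chi<-2t\}$. The last part of the proof of Lemma \ref{lem:cap}, applied with $3\e$, gives
\[
\capa_t(\{u\le1-t\})\le3n\e V+\int_{\{3\e\chi\le-t\}}\omega^n .
\]
Letting $t\to+\infty$ and then $\e\to0$ yields (iii). Finally, (iii) implies (i) because $\theta_{u^t}^n(\{u\le-t\})\le\capa_t(\{u\le1-t\})$.
\end{proof}

Conditions (i) and (ii) are unchanged by adding a constant to $u$, so they are equivalent for every $u\in\PSH(X,\theta)$.

\subsection{Domination with an error term}

\begin{theorem}\label{thm:stab}
Let $u_j,v\in\E(X,\theta)$ and $0\le c<1$. Suppose that
\[
\theta_{u_j}^n\le c\,\theta_v^n+\sigma_j\quad\text{on }\{u_j<v\},
\]
where the $\sigma_j$ are positive measures with $\sigma_j(X)\to0$. Then $\capa(\{u_j<v-\delta\})\to0$ for every $\delta>0$.
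\end{theorem}

\begin{proof}
After subtracting the same constant from all the functions, we have $v\le0$. Proposition \ref{prop:E} gives a $\theta$-psh function $\chi_0\le2v$. Let $0<\e<\min(1/2,\delta/4)$ satisfy $(1-2\e)^n\ge c$, and define $v_\e\in\PSH(X,\theta)$ by
\[
(1-\e)v_\e=(1-2\e)v+\e\chi_0 .
\]
Then $(1-\e)v_\e\le v$, and $(1-\e)^n\theta_{v_\e}^n\ge c\,\theta_v^n$ by \eqref{eq:sum}. So for large $j$, Lemma \ref{lem:key} applies to $u_j$ and $v_\e$. It gives $\chi_j\in\K$ such that
\[
u_j\ge(1-2\e)v+\e(\chi_0+\chi_j)\ge v+\e(\chi_0+\chi_j).
\]
Hence
\[
\{u_j<v-\delta\}\subset\Big\{\frac{4\e}{\delta}\cdot\frac{\chi_0+\chi_j}{2}<-2\Big\}.
\]
By Lemma \ref{lem:cap} with $t=1$, this set has capacity at most $C\e/\delta$. The constant $C$ is independent of $j$ and $\e$, since $\K$ is bounded in $L^1(X)$. Let $j\to+\infty$ and then $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:dom}]
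Take $u_j=u$ and $\sigma_j=0$. For every $\delta>0$, the set $\{u<v-\delta\}$ has zero capacity, hence zero volume. Thus $u\ge v$ almost everywhere, and so everywhere.
\end{proof}

\section{Convergence of potentials and of their measures}\label{sec:cv}

The following lemma and its proof go back to Cegrell \cite{Ceg98}; see also \cite[Lemma 2.1 and Corollary 2.2]{KN22}.

\begin{lemma}\label{lem:measure}
Let $\mu$ be a non-pluripolar measure, and let $u_j\to u$ in $L^1(X)$, all functions being $\theta$-psh. Then $u_j\to u$ in $\mu$-measure. In particular, for every continuous function $h$,
\begin{equation}\label{eq:limsup}
\limsup_{j\to+\infty}\mu(\{u_j<h\})\le\mu(\{u\le h\}).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. The sequence $(u_j^t)$ is uniformly bounded. Let $g$ be one of its weak cluster points in $L^2(\mu)$. By Mazur's lemma, $g$ is the $\mu$-almost everywhere limit of functions $g_k$, where $g_k$ is a convex combination of the $u_j^t$ with $j\ge k$. The $g_k$ are $\theta$-psh and tend to $u^t$ in $L^1(X)$, so $g=u^t$ $\mu$-almost everywhere by (F2). It follows that $\int_X(u_j^t-u^t)\,d\mu\to0$.

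By (F2) again, the positive part of $u_j^t-u^t$ tends to $0$ pointwise and boundedly. Hence $u_j^t\to u^t$ in $L^1(\mu)$. Since $\mu(\{u\le-t\})\to0$ as $t\to+\infty$, the lemma follows.
\end{proof}

The next theorem contains Theorem \ref{main:cv}(1). Its weaker hypothesis is the one we can meet in Section \ref{sec:sol}.

\begin{theorem}\label{thm:cv}
Let $u_j\in\E(X,\theta)$ converge in $L^1(X)$ to $u\in\PSH(X,\theta)$, and let $\mu$ be a non-pluripolar measure. Suppose that for each Lipschitz function $h$,
\[
\theta_{u_j}^n(\{u_j<h\})\le\mu(\{u_j<h\})\quad\text{for all large }j.
\]
Then $u\in\E(X,\theta)$ and $u_j\to u$ in capacity.
\end{theorem}

\begin{proof}
By \eqref{eq:limsup}, every Lipschitz function $h$ satisfies
\begin{equation}\label{eq:test}
\limsup_{j\to+\infty}\theta_{u_j}^n(\{u_j<h\})\le\mu(\{u\le h\}).
\end{equation}

Given $\e\in(0,1)$, choose $t$ with $\mu(\{u\le-t\})<m\e^n$, and take $h=-t$. For large $j$, \eqref{eq:const} gives $u_j\ge\e\chi_j-t$ with $\chi_j\in\K$. Since $\K$ is compact, $u\ge\e\chi-t$ for some $\chi\in\K$. Thus $u\in\E(X,\theta)$ by Proposition \ref{prop:E}.

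Now fix $\delta>0$. As $u$ is upper semicontinuous, it is the decreasing limit of Lipschitz functions $h_k$. By \eqref{eq:test},
\[
\limsup_{j\to+\infty}\theta_{u_j}^n(\{u_j<u-\delta\})\le\mu(\{u\le h_k-\delta\}).
\]
As $k\to+\infty$, the right-hand side decreases to $\mu(\{u=-\infty\})=0$. We apply Theorem \ref{thm:stab} with $v=u-\delta$, $c=0$ and $\sigma_j=\one_{\{u_j<v\}}\theta_{u_j}^n$, and get $\capa(\{u_j<u-2\delta\})\to0$. Together with (F2), this proves convergence in capacity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:cv}(2)]
By (F2) we may assume that $u_j,u\le0$. Let $\varphi\le0$ be $\theta$-psh and $t\ge1$. The measures $\omega_\varphi^n$ and $\omega_{\varphi^t}^n$ agree on $\{\varphi>-t\}$. The first has mass at most $V$ and the second has mass $V$, so
\[
\omega_\varphi^n(\{\varphi\le-t\})\le\omega_{\varphi^t}^n(\{\varphi\le-t\})\le\capa_t(\{\varphi\le-t\}).
\]
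The smaller measures $\theta_\varphi^n$ and $\theta_{\varphi^t}^n$ also agree on $\{\varphi>-t\}$. Hence, in total variation,
\[
\|\theta_\varphi^n-\theta_{\varphi^t}^n\|\le2\,\capa_t(\{\varphi\le-t\}).
\]
We use this for $\varphi=u$ and for $\varphi=u_j$, noting that
\[
\capa_t(\{u_j\le-t\})\le\capa_t(\{u\le1-t\})+t^n\capa(\{u_j<u-1\}).
\]
For fixed $t$, the last term tends to $0$, and $\theta_{u_j^t}^n\to\theta_{u^t}^n$ weakly by (F3). So for every continuous $g$ with $|g|\le1$,
\[
\limsup_{j\to+\infty}\Big|\int_Xg\,\theta_{u_j}^n-\int_Xg\,\theta_u^n\Big|\le4\,\capa_t(\{u\le1-t\}).
\]
By Proposition \ref{prop:E}, the right-hand side tends to $0$ as $t\to+\infty$.
\end{proof}

\section{Solving the Monge-Amp\`ere equations}\label{sec:sol}

Fix $\lambda\ge0$ and a non-pluripolar measure $\mu\ne0$. When $\lambda=0$, we read $e^{\lambda u}$ as $1$. We first solve the equation approximately.

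\begin{prop}\label{prop:fixed}
For every $L>0$ there are a bounded $\theta$-psh function $u$ with $\sup_Xu=0$ and a constant $c\ge0$ with the following properties. The measure $\nu=ce^{\lambda u}\mu$ has the same mass as $\theta_u^n$, and
\[
\theta_u^n(\{u<h\})\le\nu(\{u<h\})\quad\text{for every $L$-Lipschitz function }h.
\]
\end{prop}

\begin{proof}
For $f\in\mathcal C^0(X)$, write $Pf=P_\theta(f)$. We have $Pf\le f$, $P(f+s)=Pf+s$ for $s\in\mathbb R$, and $\|Pf-Pg\|_\infty\le\|f-g\|_\infty$. Define the signed measure
\[
T_f=\theta_{Pf}^n-c(f)\,e^{\lambda Pf}\mu,
\]
where $c(f)\ge0$ is chosen so that $T_f(X)=0$. Then $T_{f+s}=T_f$ and $\|T_f\|\le2V$. By (F3), $T_f$ depends weakly continuously on $f$. So for each continuous $g$, the function
\[
p_g(f)=\int_X(g-f)\,dT_f
\]
is continuous on $\mathcal C^0(X)$.

Let $K$ be the set of $L$-Lipschitz functions that vanish at a fixed point of $X$. It is convex and compact in $\mathcal C^0(X)$. We claim that some $f\in K$ satisfies
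\begin{equation}\label{eq:vi}
\int_X(g-f)\,dT_f\le0
\end{equation}
for all $g\in K$. If not, finitely many open sets $\{p_{g_i}>0\}$, with $g_i\in K$, cover $K$. Put $q_i=\max(p_{g_i},0)$, so that $\sum_i q_i>0$ on $K$. By Brouwer's theorem, the map
\[
f\longmapsto\frac{\sum_iq_i(f)\,g_i}{\sum_iq_i(f)}
\]
has a fixed point $f$ in the convex hull of the $g_i$. Then $\sum_iq_i(f)(g_i-f)=0$. Integrating against $T_f$ gives $\sum_iq_i(f)^2=0$, a contradiction. This proves the claim.

Adding constants to $f$ or $g$ does not affect \eqref{eq:vi}. So it holds for every $L$-Lipschitz $g$, and we may arrange that $u=Pf$ has supremum $0$. Let $c=c(f)$, so that $T_f=\theta_u^n-\nu$.

Given an $L$-Lipschitz function $h$ and $\eta>0$, the function
\[
g=\max\big(f,\min(h,f+\eta)\big)
\]
is $L$-Lipschitz, and $(g-f)/\eta$ increases to $\one_{\{f<h\}}$ as $\eta$ decreases to $0$. Thus \eqref{eq:vi} gives $T_f(\{f<h\})\le0$. We have $u\le f$, with equality $\theta_u^n$-almost everywhere by Theorem \ref{thm:env}. Therefore
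\[
\theta_u^n(\{u<h\})=\theta_u^n(\{f<h\})\le\nu(\{f<h\})\le\nu(\{u<h\}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:sol}]
{\bf Existence.} Let $u_j$ and $\nu_j=c_je^{\lambda u_j}\mu$ be given by Proposition \ref{prop:fixed} with $L=j$. After extraction, $u_j\to u\in\PSH(X,\theta)$ in $L^1(X)$, with $u\le0$. By Lemma \ref{lem:measure}, $e^{\lambda u_j}\to e^{\lambda u}$ in $L^1(\mu)$. Since $\int_Xe^{\lambda u}d\mu>0$ and $\nu_j(X)\le V$, the $c_j$ are bounded, and we may assume that $c_j\to c\ge0$. Then
\[
\nu_j\longrightarrow\nu:=ce^{\lambda u}\mu\quad\text{in total variation.}
\]

Theorem \ref{thm:cv} applies with the measure $(\sup_jc_j)\mu$, which dominates every $\nu_j$. So $u\in\E(X,\theta)$ and $u_j\to u$ in capacity. By Theorem \ref{main:cv}(2), $\theta_{u_j}^n\to\theta_u^n$ weakly. In particular, $\theta_u^n$ and $\nu$ have the same mass.

Let $F\subset X$ be compact and nonempty, and let $h_k=1-k\,d(\cdot,F)$. The open set $\{h_k>0\}$ contains $F$. It is contained in $\{u_j<h_k\}$, because $u_j\le0$. Weak convergence, Proposition \ref{prop:fixed} and \eqref{eq:limsup} applied to $\nu$ give
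\[
\theta_u^n(F)\le\liminf_{j\to+\infty}\theta_{u_j}^n(\{h_k>0\})\le\limsup_{j\to+\infty}\nu_j(\{u_j<h_k\})\le\nu(\{u\le h_k\}).
\]
As $k\to+\infty$, the sets $\{u\le h_k\}$ decrease to $F\cup\{u=-\infty\}$. Hence $\theta_u^n(F)\le\nu(F)$. Thus $\theta_u^n\le\nu$, and since the masses are equal,
\[
\theta_u^n=ce^{\lambda u}\mu .
\]
If $c$ were $0$, Theorem \ref{main:dom} with $v=1$ would give $u\ge1$. So $c>0$. For $\lambda=0$ this is the equation in (1). For $\lambda>0$, the function $u+\lambda^{-1}\log c$ solves the equation in (2).

{\bf Uniqueness.} We argue as in \cite{GL22,Sal24}. Let $u,v\in\E(X,\theta)$. Suppose that $\theta_u^n=c\mu$ and $\theta_v^n=c'\mu$ with $c<c'$. Then Theorem \ref{main:dom} gives $u\ge v+t$ for every $t\in\mathbb R$, which is impossible. So the constant in (1) is unique.

Suppose now that $u$ and $v$ both solve the equation in (2), and let $\delta>0$. On $\{u<v-\delta\}$ we have $\theta_u^n\le e^{-\lambda\delta}\theta_v^n$, so $u\ge v-\delta$ by Theorem \ref{main:dom}. Letting $\delta\to0$ and exchanging $u$ and $v$, we get $u=v$.
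\end{proof}

\end{document}
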